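# Limit theorems for long memory stochastic volatility models with infinite variance: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kulik and Soulier on partial sums of heavy-tailed long memory stochastic volatility models, with or without leverage. The functional stable limit is deduced from the ergodic theorem, applied to conditional exceedance probabilities. The proof uses no point process, no approximation of the volatility and no separation of large and small jumps. The same lemma gives the limits of sample covariances, where the original statements need amendment.

## 1. Introduction

Financial returns tend to have heavy tails, their absolute values stay correlated over long periods, and past returns influence future volatility. The last two features are known as long memory and leverage. All three can be built into a model $Y_k=\sigma(X_k)Z_k$, where $\{Z_k\}$ is heavy-tailed i.i.d. noise and $\{X_k\}$ is a Gaussian process that may depend on the past of the noise. This model descends from the long memory stochastic volatility (LMSV) model of [5] and the EGARCH model of [18].

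Davis and Mikosch [6] obtained stable limits for heavy tails and short memory, using point processes. Surgailis and Viano [19] treated long memory and leverage when all moments are finite. Kulik and Soulier [16] combined the three features. They showed that partial sums of $|Y_k|^p$ converge to a stable Lévy process or to a Hermite process, according to whether the tails or the memory dominate, and that leverage does not affect the limit.

Their proof first establishes Poisson convergence of the exceedances, through an $m$-dependent approximation and an anticlustering condition. It then sums the large jumps, controls their compensator by a Gaussian variance inequality, bounds the small jumps, and lets the truncation level tend to zero.

There are also general results on stable limits of adapted sums. The functional theorems in [8] and [12, Chapter VIII] require control of conditional tails and conditional truncated moments. Martingale transforms are treated at a fixed time, under a mixing condition, in [17]. Closest to our argument is the Principle of Conditioning of Jakubowski [13], in its form with conditional characteristic functions. It is applied to Markov chains in [9] and, as we recall, to fixed-time limits of martingale transforms with ergodic weights in [3]. The exponential martingale in Lemma 3.1 comes from this line of work and is not new, but none of these theorems is invoked below.

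Our first aim is to prove the partial sum theorem of [16, Section 4] in full. The simplification is that one increasing process,
$$G_n(t)=\sum_{k\le nt}\mathbb P(|Y_k|>a_n\mid\text{past}),$$
controls both the finite-dimensional distributions and tightness, and $G_n(t)\to t$ by the ergodic theorem. The strength of the memory plays no part in this step. The other inputs are Potter's bound, the characteristic function of a single heavy-tailed variable, and Aldous's tightness criterion. For the Hermite limit we use, as [16] does, the non-central limit theorem for Gaussian sequences.

Our second aim is to treat sample covariances with the same lemma, by regarding $Y_{k-s}Y_k$ as a predictable multiple of $Z_k$. Here our statements differ from those of [16] in two respects, explained in Section 5.

Section 2 describes the model, and Section 3 states the results on martingale transforms. Sections 4 and 5 concern partial sums and sample covariances. Proofs are in Section 6 and Gaussian facts in the Appendix. **The proof of the partial sum theorem occupies Sections 6.1–6.3** and needs only Sections 2.1, 2.2 and A.1.

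### A note on terminology

"LMSV" means that the noise and the volatility are independent, whatever the memory. An array is *predictable* if its $k$-th term is determined by the past up to time $k-1$. The letters $c$ and $C$ denote positive constants that may change from line to line. References to [16] are to its arXiv version.

## 2. Model description, assumptions and tail behaviour

**Assumption 2.1.** The vectors $(Z_k,\eta_k)$, $k\in\mathbb Z$, are i.i.d., $\eta_0$ is standard Gaussian, and
$$Y_k=\sigma_kZ_k,\qquad \sigma_k=\sigma(X_k),\qquad X_k=\sum_{j\ge1}c_j\eta_{k-j},\qquad\sum_{j\ge1}c_j^2=1 .$$

- The tail $\bar F(x)=\mathbb P(|Z_0|>x)$ is regularly varying with index $-\alpha<0$, and $\mathbb P(Z_0>x)/\bar F(x)\to\beta\in[0,1]$.
- The function $\sigma\ge0$ is measurable, $\sigma_0>0$ a.s., and $\mathbb E\sigma_0^q<\infty$ for some $q>2\alpha$.
- The covariances $\rho_n=\operatorname{cov}(X_0,X_n)$ satisfy $\rho_n=n^{2H-2}\ell(n)$ with $H\in(1/2,1)$ and $\ell$ slowly varying, or they are absolutely summable, in which case we put $H=1/2$.

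This assumption holds throughout. The dependence between $Z_0$ and $\eta_0$ is arbitrary. Let $\mathcal F_k$ be generated by $(Z_j,\eta_j)$, $j\le k$. Then $\sigma_k$ is $\mathcal F_{k-1}$-measurable and $Z_k$ is independent of $\mathcal F_{k-1}$.

### 2.1. Marginal tails

Put $\bar F(x/0)=0$. Potter's bound [4, Theorem 1.5.6] and monotonicity give, for each $r>\alpha$,
$$\bar F(x/y)\le C(1+y^r)\bar F(x),\qquad x>0,\ y\ge0. \tag{2.1}$$
By dominated convergence, $\bar F(x/\sigma_0)/\bar F(x)\to\sigma_0^\alpha$ in $L^1$. Taking expectations gives Breiman's relation $\mathbb P(|Y_0|>x)\sim\mathbb E[\sigma_0^\alpha]\bar F(x)$. Hence $a_n=\inf\{x:\mathbb P(|Y_0|>x)<1/n\}$ satisfies $a_n=n^{1/\alpha+o(1)}$, and
$$n\bar F(a_n/\sigma_0)\longrightarrow\sigma_0^\alpha/\mathbb E\sigma_0^\alpha\quad\text{in }L^1. \tag{2.2}$$

### 2.2. The characteristic function of the noise

Write $m_p=\mathbb E|Z_0|^p$. We treat three cases together.

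- **(a)** $p=1$, $1<\alpha<2$, $\mathbb EZ_0=0$, and $\xi_k=Z_k$.
- **(b)** $p<\alpha<2p$, and $\xi_k=|Z_k|^p-m_p$.
- **(c)** $p>\alpha$, and $\xi_k=|Z_k|^p$.

In each case $\mathbb P(|\xi_0|>x^p)\sim\bar F(x)$. The tail index of $\xi_0$ is $\nu=\alpha/p\in(0,1)\cup(1,2)$, and $\xi_0$ is centred if $\nu>1$. Let $\chi=2\beta-1$ in case (a) and $\chi=1$ otherwise, and put
$$\kappa(\theta)=\Gamma(1-\nu)|\theta|^\nu\left\{\cos\tfrac{\pi\nu}2-\mathrm i\chi\operatorname{sgn}(\theta)\sin\tfrac{\pi\nu}2\right\}.$$
The classical expansion of the characteristic function $\varphi$ of $\xi_0$ at the origin (see [11]) says that, for each real $\theta$,
$$\log\varphi(\theta v^p)=-\{\kappa(\theta)+o(1)\}\,\bar F(1/v),\qquad v\downarrow0. \tag{2.3}$$
Let $L$ be the Lévy process with $\mathbb Ee^{\mathrm i\theta L(t)}=e^{-t\kappa(\theta)}$. It is $\nu$-stable with skewness $\chi$, and positive in case (c).

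### 2.3. Products

This subsection is needed only for sample covariances. Fix $h\ge1$. For $1\le s\le h$ put
$$V_{k,s}=|Y_{k-s}|\sigma_k,\qquad X_s'=X_s-c_s\eta_0 .$$
Let $\bar F_2(x)=\mathbb P(|Z_0Z_1|>x)$ and $b_n=\inf\{x:\mathbb P(|Y_0Y_1|>x)\le1/n\}$. We shall need the limits
$$\lambda_s^\pm=\lim_{n\to\infty} n\,\mathbb P(\pm Y_0|Y_s|>b_n). \tag{2.4}$$
Call a variable $U$ *comparable* to $Z_0$ if the two ratios $\mathbb P(\pm U>x)/\bar F(x)$ have finite limits, not both zero. Tail equivalence in the sense of [16] implies this.

**Assumption 2.2.** We have $\mathbb E|Z_0|^\alpha=\infty$, and one of the following holds.

- **(I)** The sequences $\{Z_k\}$ and $\{\eta_k\}$ are independent.
- **(II)** $\sigma=\exp$, and $e^{a\eta_0}Z_0$ is comparable to $Z_0$ for all real $a$.
- **(III)** $\sigma$ is continuous and $\sigma(x+y)\le C\{\sigma(x)+\sigma(y)\}$. Moreover, for each $s\le h$:
  - $\mathbb P(\sigma(c_s\eta_0)|Z_0|>x)=O(\bar F(x))$;
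  - $\sigma(a\zeta+c_s\eta_0)Z_0$ is comparable to $Z_0$ for all $a>0$, where $\zeta$ is an independent standard Gaussian variable;
  - $(X_0,X_s')$ is nondegenerate, and the limits (2.4) exist.

**Lemma 2.3.** *Under Assumption 2.2, the following hold for distinct $s,s'\le h$.*

1. *There is an integrable $B$, square integrable if $q>4\alpha$, such that $\mathbb P(V_{s,s}>x\mid\mathcal F_{-1})\le B\bar F(x)$ for all $x>0$.*
2. *The variable $\min(V_{0,s},V_{0,s'})$ has a finite moment of some order $r>\alpha$.*
3. *We have $n\bar F_2(b_n)=O(1)$, $n\bar F(b_n)\to0$, $a_n=o(b_n)$ and $b_n=n^{1/\alpha+o(1)}$.*
4. *The limits (2.4) exist, and $0<\lambda_s^++\lambda_s^-<\infty$.*

## 3. Convergence of martingale transforms

All our stable limits come from the following lemma. It holds in cases (a)–(c) and requires neither stationarity nor moments of the weights.

**Lemma 3.1.** *Let $v_{n,k}\ge0$ and $\theta_{n,k}$, $1\le k\le n$, be $\mathcal F_{k-1}$-measurable, with all $\theta_{n,k}$ in a fixed finite subset of $\mathbb R$. Put $g_{n,k}=\bar F(1/v_{n,k})$. Suppose that for some constants $\lambda\ge0$ and $z\in\mathbb C$,*
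$$\max_kg_{n,k}\to0,\qquad\sum_kg_{n,k}\to\lambda,\qquad\sum_k\kappa(\theta_{n,k})g_{n,k}\to z$$
*in probability. Then*
$$\mathbb E\exp\Big(\mathrm i\sum_{k=1}^n\theta_{n,k}v_{n,k}^p\xi_k\Big)\to e^{-z}.$$

Write $\Rightarrow$ for weak convergence in $D[0,1]$ with the $J_1$ topology.

**Proposition 3.2.** *In cases (a)–(c),*
$$M_n(t):=a_n^{-p}\sum_{1\le k\le nt}\sigma_k^p\xi_k\ \Rightarrow\ L(t).$$

For products, put $W_k=Y_k$ in case (a) and $W_k=|Y_k|^p$ in case (b).

**Proposition 3.3.** *Under Assumption 2.2, in cases (a) and (b), the variables*
$$N_{n,s}=b_n^{-p}\sum_{k=1}^nW_{k-s}\sigma_k^p\xi_k,\qquad s=1,\dots,h,$$
*converge jointly in law to independent $\nu$-stable variables $\mathcal L_s$. The exponent $-\log\mathbb Ee^{\mathrm i\theta\mathcal L_s}$ is $\lambda_s^+\kappa(\theta)+\lambda_s^-\kappa(-\theta)$ in case (a), and $(\lambda_s^++\lambda_s^-)\kappa(\theta)$ in case (b).*

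## 4. Partial sums

Let $S_n(t)=\sum_{1\le k\le nt}Y_k$ and $S_{p,n}(t)=\sum_{1\le k\le nt}|Y_k|^p$. For $p<\alpha$, let $\tau_p$ be the Hermite rank of $\sigma^p$. The Hermite coefficients $J_\tau$ and the Hermite process $R_{\tau,H}$ are recalled in Section A.1.

**Theorem 4.1** (Kulik and Soulier). *Let Assumption 2.1 hold.*

(i) *If $1<\alpha<2$ and $\mathbb EZ_0=0$, then $a_n^{-1}S_n\Rightarrow L$, an $\alpha$-stable Lévy process with skewness $2\beta-1$.*

(ii) *If $p<\alpha<2p$ and $1-\tau_p(1-H)<p/\alpha$, then*
$$a_n^{-p}\big(S_{p,n}(t)-[nt]\,\mathbb E|Y_0|^p\big)\Rightarrow L(t),$$
*an $\alpha/p$-stable Lévy process totally skewed to the right.*

(iii) *If $p<\alpha<2p$ and $1-\tau_p(1-H)>p/\alpha$, then*
$$n^{-1}\rho_n^{-\tau_p/2}\big(S_{p,n}(t)-[nt]\,\mathbb E|Y_0|^p\big)\Rightarrow\frac{m_pJ_{\tau_p}(\sigma^p)}{\tau_p!}R_{\tau_p,H}(t).$$

(iv) *If $p>\alpha$, then $a_n^{-p}S_{p,n}\Rightarrow L$, a positive $\alpha/p$-stable Lévy process.*

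We have written out the dependence of the centring on $t$. The hypotheses are slightly weaker than in [16], since neither continuity of $\sigma$ nor $\mathbb E|Z_0|^\alpha=\infty$ is needed. For (i) and (iv) the proof uses only $q>\alpha$.

## 5. Sample covariances

With $W_k$ as in Section 3, let $\mu=\mathbb EW_0$, $\bar W_n=n^{-1}\sum_{k=1}^nW_k$, and
$$\gamma(s)=\operatorname{cov}(W_0,W_s),\qquad\hat\gamma_n(s)=\frac1n\sum_{k=1}^n(W_k-\bar W_n)(W_{k+s}-\bar W_n).$$

**Theorem 5.1.** *Under Assumption 2.2, in case (a), $nb_n^{-1}(\hat\gamma_n(s)-\gamma(s))_{1\le s\le h}$ converges in law to $(\mathcal L_s)_{1\le s\le h}$.*

For powers, fix $s$ and consider the Gaussian vectors $\mathbf X_k=(X_k,\tilde X_k)$, where $\tilde X_k=\mathbb E[X_{k+s}\mid\mathcal F_{k-1}]$. Since $Y_k$ and $\sigma_{k+s}$ depend on $\mathcal F_{k-1}$ only through $\mathbf X_k$, we may define $K_s$ by
$$K_s(\mathbf X_k)=\mathbb E\big[|Y_kY_{k+s}|^p\mid\mathcal F_{k-1}\big]-\mathbb E|Y_0Y_s|^p .$$
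Up to a rescaling of its second argument, this is the function $K^*_{p,s}$ or $K^\dagger_{p,s}$ of [16].

**Theorem 5.2.** *Let Assumption 2.2 hold with $q>4\alpha$, and consider case (b). Let $I\subset\{1,\dots,h\}$ be nonempty. Let $\tau$ be the least of $\tau_p$ and the Hermite ranks of $K_s$, $s\in I$.*

(i) *If $1-\tau(1-H)<p/\alpha$, then $nb_n^{-p}(\hat\gamma_n(s)-\gamma(s))_{s\in I}$ converges in law to $(\mathcal L_s)_{s\in I}$.*

(ii) *If $1-\tau(1-H)>p/\alpha$, then $\rho_n^{-\tau/2}(\hat\gamma_n(s)-\gamma(s))_{s\in I}$ converges in law to $(A_sR_{\tau,H}(1))_{s\in I}$ for some constants $A_s$. The limit is Gaussian if $\tau=1$.*

The first difference from [16] is that $\tau_p$ enters the definition of $\tau$, because the sample mean is not always negligible. This does not change $\tau$ when $\sigma=\exp$, since all ranks then equal 1. In general it cannot be avoided.

**Example 5.3.** Take an LMSV model with $\rho_s\neq0$ and $\sigma^p(x)=1+x^2+\psi(x)$, where $\psi$ is odd and continuous and $|\psi|<1$. By exchangeability and parity,
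$$\mathbb E[X_0\sigma_0^p\sigma_s^p]=\mathbb E[X_s\sigma_0^p\sigma_s^p]=\mathbb E[\psi(X_0)P(X_0)],$$
where $P(X_0)=\mathbb E[(X_0+X_s)(1+X_s^2)\mid X_0]$. This is an odd cubic with leading coefficient $\rho_s^2+\rho_s^3\ne0$, so we can choose $\psi$ orthogonal to $P$ but not to $x$. Then $K_s$ has rank at least 2, while $\tau_p=1$. If $2H-1<p/\alpha<H$, the rank of $K_s$ alone predicts a stable limit. In fact the term $T_n$ dominates in (6.6) below, and the limit is a nondegenerate Gaussian at the rate $\rho_n^{-1/2}$.

The second difference concerns setting (III). Its tail conditions are stated in [16] for positive multiples of $\eta_0$ and applied with the multiple $c_s$; we state them for $c_s$. We drop the Lipschitz-type condition of [16] and add two requirements.

- *Nondegeneracy of $(X_0,X_s')$.* This is automatic under long memory, since degeneracy forces $c_j$ to decay geometrically. Some such condition is needed. If $c_1=1$, $\sigma(x)=x^2$ and $Z_0=|\eta_0|^{-1/\alpha}$, then $Y_0Y_1$ has a tail of order $\bar F$, and $a_n=o(b_n)$ fails.
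- *Existence of the limits (2.4).* The corresponding tail equivalence is asserted in [16] with the proof omitted, and we have not derived it from the other hypotheses. Without it, the sequences in (2.4) are still bounded, and our conclusions hold along any subsequence on which they converge.

Neither point affects Theorem 4.1.

## 6. Proofs

### 6.1. Proof of Lemma 3.1

Choose $\epsilon_n\to0$ with $\mathbb P(\max_kg_{n,k}>\epsilon_n)\to0$. Replace $v_{n,k}$ by $0$ whenever $g_{n,k}>\epsilon_n$ or $g_{n,1}+\dots+g_{n,k}>\lambda+1$. This rule is predictable, and with probability tending to one it changes nothing. So we may assume that $\max_kg_{n,k}\le\epsilon_n$ and $\sum_kg_{n,k}\le\lambda+1$ surely.

As $\bar F$ is positive and nonincreasing, $v_{n,k}\to0$ uniformly. By (2.3), uniformly in $k$ and $\omega$,
$$\Pi_{n,k}:=\prod_{j\le k}\varphi(\theta_{n,j}v_{n,j}^p)=\exp\Big\{-\sum_{j\le k}\kappa(\theta_{n,j})g_{n,j}+o(1)\Big\}.$$
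Thus $1/\Pi_{n,k}$ is uniformly bounded for large $n$, and $\Pi_{n,n}\to e^{-z}$ in probability.

Put $Q_{n,k}=\exp(\mathrm i\sum_{j\le k}\theta_{n,j}v_{n,j}^p\xi_j)$. Since $\xi_k$ is independent of $\mathcal F_{k-1}$, the ratio $Q_{n,k}/\Pi_{n,k}$ is a martingale in $k$ with mean 1. Therefore
$$|\mathbb EQ_{n,n}-e^{-z}|=\big|\mathbb E\big[Q_{n,n}(1-e^{-z}/\Pi_{n,n})\big]\big|\le\mathbb E|1-e^{-z}/\Pi_{n,n}|\to0$$
by bounded convergence. ∎

### 6.2. Proof of Proposition 3.2

Take $v_{n,k}=\sigma_k/a_n$ and $G_n(t)=\sum_{k\le nt}\bar F(a_n/\sigma_k)$. By stationarity and (2.2),
$$\mathbb E\sup_{t\le1}\Big|G_n(t)-\frac1n\sum_{k\le nt}\frac{\sigma_k^\alpha}{\mathbb E\sigma_0^\alpha}\Big|\le\mathbb E\Big|n\bar F(a_n/\sigma_0)-\frac{\sigma_0^\alpha}{\mathbb E\sigma_0^\alpha}\Big|\to0 .$$
The sequence $\{\sigma_k\}$ is ergodic, being a shift-invariant function of an i.i.d. sequence. Hence
$$\sup_{t\le1}|G_n(t)-t|\to0\quad\text{in probability}. \tag{6.1}$$
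The $g_{n,k}$ are the jumps of $G_n$, so the first two conditions of Lemma 3.1 hold. We apply the lemma with two choices of $\theta_{n,k}$.

*Finite-dimensional distributions.* Let $0=t_0<\dots<t_d=1$, and take $\theta_{n,k}=\theta_j$ for $t_{j-1}<k/n\le t_j$. By (6.1), the third condition holds with $z=\sum_j(t_j-t_{j-1})\kappa(\theta_j)$. So the increments of $M_n$ converge jointly to those of $L$.

*Tightness.* We use Aldous's criterion ([1]; see [15, Theorems 16.10 and 16.11]). Given convergence of the finite-dimensional distributions to those of the Lévy process $L$, it says that $M_n\Rightarrow L$ provided
$$\Delta_n:=M_n((U_n+\delta_n)\wedge1)-M_n(U_n)\to0\quad\text{in probability}$$
for all stopping times $U_n\le1$ of $M_n$ and all constants $\delta_n\downarrow0$.

Take $\theta_{n,k}=\theta\,\mathbf 1\{U_n<k/n\le U_n+\delta_n\}$. This is predictable, because $M_n(t)$ is $\mathcal F_{k-1}$-measurable for $t<k/n$. By (6.1),
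$$\sum_k\kappa(\theta_{n,k})g_{n,k}=\kappa(\theta)\{G_n((U_n+\delta_n)\wedge1)-G_n(U_n)\}\to0$$
in probability. Lemma 3.1 gives $\mathbb Ee^{\mathrm i\theta\Delta_n}\to1$ for every $\theta$, as required. ∎

### 6.3. Proof of Theorem 4.1

Parts (i) and (iv) are cases (a) and (c) of Proposition 3.2. In case (b), put $T_k=\sum_{j=1}^k(\sigma_j^p-\mathbb E\sigma_0^p)$, so that
$$S_{p,n}(t)-[nt]\,\mathbb E|Y_0|^p=a_n^pM_n(t)+m_pT_{[nt]}. \tag{6.2}$$
Here $\sigma_0^p\in L^2$, since $2p<q$, and $p/\alpha>1/2$.

For (ii), choose $u$ with $\max\{1/2,\,1-\tau_p(1-H)\}<u<p/\alpha$. The Hermite expansion gives $|\operatorname{cov}(\sigma_0^p,\sigma_d^p)|\le C|\rho_d|^{\tau_p}$, hence $\mathbb ET_k^2\le Ck^{2u}$. Each $T_k$ with $k\le n$ is a sum of increments over dyadic blocks, at most one of each length $2^j$. There are at most $n2^{-j}$ blocks of that length, so
$$\Big\|\max_{k\le n}|T_k|\Big\|_2\le C\sum_{2^j\le n}\big(n2^{-j}\,2^{2uj}\big)^{1/2}\le Cn^u=o(a_n^p).$$
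The last term of (6.2) is thus uniformly negligible, and Proposition 3.2 gives (ii).

For (iii), the hypothesis implies $\tau_p(1-H)<1/2$ and $a_n^p=o(n\rho_n^{\tau_p/2})$. By Proposition 3.2, $\sup_t|M_n(t)|=O_P(1)$. So the first term on the right of (6.2) is uniformly negligible, and (A.1) gives (iii). ∎

### 6.4. Proof of Lemma 2.3

*Part 1.* We have $V_{s,s}\le AZ^*$, with the following choices.

| Setting | $A$ | $Z^*$ |
|---|---|---|
| (I) | $\sigma_0\sigma_s$ | $\lvert Z_0\rvert$ |
| (II) | $e^{X_0+X_s'}$ | $e^{c_s\eta_0}\lvert Z_0\rvert$ |
| (III) | $C\sigma_0(1+\sigma(X_s'))$ | $(1+\sigma(c_s\eta_0))\lvert Z_0\rvert$ |

In each setting $Z^*$ is independent of $(A,\mathcal F_{-1})$ and has tail at most $C\bar F$. In (I), $\mathbb EA^{q/2}<\infty$. In (II) and (III), $A$ and $\sigma_0$ have all moments; in (III) this is because $\sigma(2x)\le2C\sigma(x)$ forces polynomial growth. By (2.1), we can take $B=C\,\mathbb E[1+A^r\mid\mathcal F_{-1}]$ with $r$ slightly above $\alpha$.

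*Part 2.* The minimum is at most $\sigma_0(\sigma_{-s}+\sigma_{-s'})\cdot\min(|Z_{-s}|,|Z_{-s'}|)$. The second factor has moments of all orders below $2\alpha$. Conclude by independence in (I), and by Hölder's inequality otherwise.

*Part 3.* We first show that $\mathbb P(V_{s,s}>x)\ge c\bar F(x)$. In (I) and (II), $Y_0\sigma_s$ is $A$ times an independent variable comparable to $Z_0$. By (2.1) and dominated convergence,
$$\mathbb P(\pm Y_0\sigma_s>x)/\bar F(x)\to w_s^\pm,\qquad w_s^++w_s^->0. \tag{6.3}$$
In (III), for small $a$, the density of $(X_0,X_s')$ dominates a positive multiple of the density of $(a\zeta',a\zeta)$, where $\zeta,\zeta'$ are independent standard Gaussians. Hence
$$\mathbb P(V_{s,s}>x)\ge c\,\mathbb P\big(\sigma(a\zeta')\sigma(a\zeta+c_s\eta_0)|Z_0|>x\big)\ge c\bar F(x).$$

Now $|Y_0Y_s|=V_{s,s}|Z_s|$ has independent factors, so its tail lies between $c\bar F_2$ and $C\bar F_2$. The function $\bar F_2$ is regularly varying with index $-\alpha$, as is the tail of any product of two independent nonnegative variables with that index [10]. Thus $n\bar F_2(b_n)$ is bounded away from $0$ and $\infty$. Fatou's lemma and $\mathbb E|Z_0|^\alpha=\infty$ give
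$$\bar F_2(x)/\bar F(x)=\mathbb E\bar F(x/|Z_0|)/\bar F(x)\to\infty .$$
The remaining assertions of Part 3 follow.

*Part 4.* The bounds on $\lambda_s^++\lambda_s^-$ follow from the preceding paragraph. It remains to prove existence in (I) and (II). For each $\epsilon>0$, the event $|Z_s|>\epsilon x$ has probability $o(\bar F_2(x))$. Off this event, condition on $Z_s$ and use (6.3). Letting $x\to\infty$ and then $\epsilon\to0$ gives $\mathbb P(\pm Y_0|Y_s|>x)/\bar F_2(x)\to w_s^\pm$. Therefore $\lambda_s^\pm=w_s^\pm/(w_1^++w_1^-)$. ∎

### 6.5. Proof of Proposition 3.3

For a stationary predictable square integrable sequence $\{D_k\}$,
$$\Big\|\sum_{k=1}^n\big(D_k-\mathbb E[D_k\mid\mathcal F_{k-s-1}]\big)\Big\|_2^2\le2sn\,\mathbb ED_0^2, \tag{6.4}$$
because summands at distance $s$ or more are orthogonal.

*First step.* Fix $s$ and a sign, and put $g_k=\bar F(b_n/V_{k,s})\mathbf 1\{\pm Y_{k-s}>0\}$. We show that $\max_{k\le n}g_k\to0$ and $\sum_{k\le n}g_k\to\lambda_s^\pm$ in probability.

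By (2.4), $n\mathbb Eg_0\to\lambda_s^\pm$. By Lemma 2.3 and (2.1),
$$n\mathbb Eg_0^2\le n\mathbb P\big(V_{0,s}\min(|Z_0|,|Z_1|)>b_n\big)\le Cn\bar F(b_n)\to0 .$$
This proves the claim about the maximum. By (6.4), it also lets us replace $g_k$ in the sum by $\mathbb E[g_k\mid\mathcal F_{k-s-1}]$, which has the form $n^{-1}f_n(\mathbf X_{k-s})$.

By Lemma 2.3, $0\le f_n(\mathbf X_0)\le Bn\bar F_2(b_n)\le CB$. Truncating $f_n$ at a large constant therefore changes it little in $L^1$, uniformly in $n$. The averages of the truncated functions have variance tending to zero, by (A.2). Hence $n^{-1}\sum_kf_n(\mathbf X_{k-s})-n\mathbb Eg_0\to0$ in $L^1$, which proves the claim.

*Second step.* Write $W_{k-s}\sigma_k^p=\varepsilon_{k,s}V_{k,s}^p$, where $\varepsilon_{k,s}=\operatorname{sgn}W_{k-s}$. Let $s(k)$ be the first lag that maximises $V_{k,s}$. By Part 2 of Lemma 2.3 and (2.1),
$$\mathbb E\sum_{k\le n}\bar F(b_n/V_{k,s})\mathbf 1\{s\ne s(k)\}\le Cn\bar F(b_n)\to0 .$$
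So the terms with $s\ne s(k)$ do not affect the first step. By Lemma 3.1 with $\lambda=z=0$, they also contribute only $o_P(1)$ to $N_{n,s}$.

The remaining part of $\sum_s\theta_sN_{n,s}$ is the sum in Lemma 3.1 with
$$v_{n,k}=V_{k,s(k)}/b_n,\qquad\theta_{n,k}=\theta_{s(k)}\varepsilon_{k,s(k)} .$$
By the first step, the lemma applies with $z=-\sum_s\log\mathbb Ee^{\mathrm i\theta_s\mathcal L_s}$. ∎

### 6.6. Proof of Theorems 5.1 and 5.2

Up to boundary terms of order $O_P(1)$,
$$n(\hat\gamma_n(s)-\gamma(s))=\sum_{k=1}^n(W_{k-s}W_k-\mathbb EW_0W_s)-n(\bar W_n^2-\mu^2). \tag{6.5}$$
In case (a), the sum is $b_nN_{n,s}$, and $n\bar W_n^2=O_P(a_n^2/n)=o_P(b_n)$ by Theorem 4.1(i). This proves Theorem 5.1.

In case (b), $W_{k-s}W_k=W_{k-s}\sigma_k^p\xi_k+m_pV_{k,s}^p$. The tail of $V=V_{0,s}$ is at most $C\bar F$, so Karamata's theorem gives
$$n\mathbb E[V^{2p};V\le a_n]\le Ca_n^{2p},\qquad n\mathbb E[V^p;V>a_n]\le Ca_n^p .$$
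Use (6.4) on the part below $a_n$ and the triangle inequality in $L^1$ on the part above. This shows that
$$\sum_{k=1}^n\big(V_{k,s}^p-\mathbb E[V_{k,s}^p\mid\mathcal F_{k-s-1}]\big)=O_P(a_n^p).$$
Inserting this and (6.2) into (6.5), we obtain
$$n(\hat\gamma_n(s)-\gamma(s))=b_n^pN_{n,s}+\sum_{k=1}^nK_s(\mathbf X_k)-(2\mu+o_P(1))m_pT_n+O_P(a_n^p). \tag{6.6}$$

By Part 1 of Lemma 2.3, $K_s(\mathbf X_0)\in L^2$. Thus Lemma A.1 applies to both middle terms. Under (i) they are $o_P(b_n^p)$, and Proposition 3.3 gives the result. Under (ii), $b_n^p=o(n\rho_n^{\tau/2})$, so the right side of (6.6) is $A_s\sum_{k\le n}H_\tau(X_k)+o_P(n\rho_n^{\tau/2})$ for some constant $A_s$. Then (A.1) gives the result. ∎

## Appendix A. Gaussian long memory sequences

### A.1. Hermite rank and the non-central limit theorem

Let $H_j$ be the monic Hermite polynomials. For $f(X_0)\in L^2$ put $J_j(f)=\mathbb E[f(X_0)H_j(X_0)]$. The Hermite rank $\tau$ of $f$ is the least $j\ge1$ with $J_j(f)\neq0$, and is infinite if there is none. If $\tau(1-H)<1/2$, then [7, 20]
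$$n^{-1}\rho_n^{-\tau/2}\sum_{1\le k\le nt}\{f(X_k)-\mathbb Ef(X_0)\}\Rightarrow\frac{J_\tau(f)}{\tau!}R_{\tau,H}(t). \tag{A.1}$$
The Hermite process $R_{\tau,H}$ is normalised by the case $f=H_\tau$. It has continuous paths and is Gaussian for $\tau=1$.

### A.2. The bivariate sequence

This part is used only for sample covariances. The Hermite rank of $f(\mathbf X_0)\in L^2$ is the least degree of a polynomial in $\mathbf X_0$ correlated with it. Let $r_d$ be the largest absolute covariance between a coordinate of $\mathbf X_0$ and a coordinate of $\mathbf X_d$. If $f$ has rank at least $\tau$, then [2, Lemma 1], after a linear change of coordinates, gives
$$|\operatorname{cov}(f(\mathbf X_0),f(\mathbf X_d))|\le Cr_d^\tau\operatorname{var}f(\mathbf X_0), \tag{A.2}$$
with $C$ independent of $f$ and $d$.

Since $\tilde X_k=X_{k+s}-\sum_{j=1}^sc_j\eta_{k+s-j}$, each of the four covariances is $\rho_{d+j}+O(e_d)$ for some $|j|\le s$, where $e_d\ge0$ and $\sum_de_d^2<\infty$. In particular $r_d\to0$.

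The following form of the reduction principle of [2, 20] requires no regularity of the coefficients $c_j$.

**Lemma A.1.** *Let $K(\mathbf X_0)\in L^2$ be centred, with rank at least $\tau\ge1$.*

1. *For every $u>\max\{1/2,\,1-\tau(1-H)\}$, we have $\|\sum_{k\le n}K(\mathbf X_k)\|_2=O(n^u)$.*
2. *If $\tau(1-H)<1/2$, there is a constant $A$ such that $\sum_{k\le n}\{K(\mathbf X_k)-AH_\tau(X_k)\}=o_P(n\rho_n^{\tau/2})$.*

*Proof.* For $\tau\ge2$, Part 1 follows from (A.2) and $\sum_de_d^\tau<\infty$. For $\tau=1$, write $K(\mathbf X_k)=aX_k+a'\tilde X_k+K'(\mathbf X_k)$, with $K'$ of rank at least 2. Since $\|\sum_{k\le n}(\tilde X_k-X_k)\|_2=O(\sqrt n)$, both parts follow, with $A=a+a'$.

It remains to prove Part 2 for $\tau\ge2$. By Part 1 we may discard the chaos components of order above $\tau$. Then $K$ is a linear combination of the Wick products $:\!X_k^j\tilde X_k^{\tau-j}\!:$, one of which is $H_\tau(X_k)$. Let $A$ be the sum of the coefficients.

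The covariance of two such products at lag $d$ is a sum of $\tau!$ products of $\tau$ coordinate covariances [14, Chapter 3]. Each factor is $\rho_d(1+o(1))+O(e_d)$. By Young's inequality, for each $\epsilon>0$ and large $d$, the covariance differs from $\tau!\rho_d^\tau$ by at most $\epsilon\rho_d^\tau+C_\epsilon e_d^\tau$.

The coefficients of $K-AH_\tau$ sum to zero, so the leading terms cancel. The variance of the sum in Part 2 is therefore at most $C\epsilon n^2\rho_n^\tau+C_\epsilon n$. Since $n=o(n^2\rho_n^\tau)$ and $\epsilon$ is arbitrary, Part 2 follows. ∎

## References

[1] Aldous, D. (1978). Stopping times and tightness. *Ann. Probab.* 6, 335–340.

[2] Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* 22, 2242–2274.

[3] Arvanitis, S. and Louka, A. Martingale transforms with mixed stable limits and the QMLE for conditionally heteroskedastic models. Working paper (cited from memory).

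[4] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge University Press.

[5] Breidt, F. J., Crato, N. and de Lima, P. (1998). The detection and estimation of long memory in stochastic volatility. *J. Econometrics* 83, 325–348.

[6] Davis, R. A. and Mikosch, T. (2001). Point process convergence of stochastic volatility processes with application to sample autocorrelation. *J. Appl. Probab.* 38A, 93–104.

[7] Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* 50, 27–52.

[8] Durrett, R. and Resnick, S. I. (1978). Functional limit theorems for dependent variables. *Ann. Probab.* 6, 829–846.

[9] El Machkouri, M., Jakubowski, A. and Volný, D. (2018). Stable limits for Markov chains via the Principle of Conditioning. arXiv:1808.04329.

[10] Embrechts, P. and Goldie, C. M. (1980). On closure and factorization properties of subexponential and related distributions. *J. Austral. Math. Soc. Ser. A* 29, 243–256.

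[11] Geluk, J. L. and de Haan, L. (2000). Stable probability distributions and their domains of attraction: a direct approach. *Probab. Math. Statist.* 20, 169–188.

[12] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd edn. Springer.

[13] Jakubowski, A. (1986). Principle of conditioning in limit theorems for sums of random variables. *Ann. Probab.* 14, 902–915.

[14] Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge University Press.

[15] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd edn. Springer.

[16] Kulik, R. and Soulier, P. (2012). Limit theorems for long-memory stochastic volatility models with infinite variance: partial sums and sample covariances. *Adv. Appl. Probab.* 44, 1113–1141. arXiv:1109.5298.

[17] Mikosch, T. and Straumann, D. (2006). Stable limits of martingale transforms with application to the estimation of GARCH parameters. *Ann. Statist.* 34, 493–522.

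[18] Nelson, D. B. (1991). Conditional heteroskedasticity in asset returns: a new approach. *Econometrica* 59, 347–370.

[19] Surgailis, D. and Viano, M.-C. (2002). Long memory properties and covariance structure of the EGARCH model. *ESAIM Probab. Statist.* 6, 311–329.

[20] Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* 31, 287–302.
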